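\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xcolor,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{\textbf{\textcolor{blue}{#1}}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\Cov}{Cov}

\title{Exact solution of the Fredkin staircase automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fredkin staircase is a reversible cellular automaton introduced by Singh, Vasseur, and Gopalakrishnan, who found that it has infinitely many conserved quantities but did not seem to fit any known Bethe ansatz, and who left its solution open. We solve it by showing that it is a box-ball system whose carriers have varying capacities. On a ring, we linearize the dynamics for every configuration, which gives all orbit lengths and a complete set of Bethe equations. On the line at infinite temperature, we prove that the structure factor has a Gaussian scaling limit with diffusion constant $16/3$, so the skewed profile seen in simulations does not persist. We also show that the integrated current has fluctuations of order $t^{1/4}$ with a nested Gaussian limit law, and that the Drude weight at frequency $\pi$, for which only a lower bound was known, is $(12+\ln 3)/128$ per cell.
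\end{abstract}

\section{Introduction}

Reversible cellular automata are among the few interacting systems in which transport can be computed from the microscopic dynamics. Medenjak, Klobas, and Prosen \cite{MKP} find the transport coefficients of an automaton of charged hard-core particles, and Krajnik, Schmidt, Pasquier, Ilievski, and Prosen \cite{KSPIP} show that its integrated current has a nested Gaussian (or M-Wright) limit law. Hydrodynamic arguments of Gopalakrishnan, Morningstar, Vasseur, and Khemani \cite{GMVK} and of Yoshimura, Krajnik, Bastianello, and Ilievski \cite{YKBI} give the same law for the easy-axis XXZ chain. Ishiyama, Kurose, Fujimoto, and Sasamoto \cite{IKFS} derive it for the folded XXZ chain, along with a Gaussian two-point function, by a mapping to free fermions and a frozen spin pattern.

The Fredkin staircase of Singh, Vasseur, and Gopalakrishnan \cite{SVG} has appeared to be an exception to this picture. It has left-moving ``$\sigma$-particles'' and right-moving ``$\beta$-strings'' of all sizes, but the delay of a $\beta$-string is not a sum of contributions from the $\sigma$-particles it meets. For this reason, \cite{SVG} leaves the Bethe ansatz solution as an open problem. That paper also reports numerically that the structure factor has a skewed, non-Gaussian diffusive scaling function, and it gives a lower bound for the weight of a Drude peak at frequency $\pi$. We give the solution here, prove that the scaling limit is in fact Gaussian, and compute the Drude weight. The main observation is that the scatterers are the \emph{gaps} between the $\sigma$-particles. Each gap acts as a carrier of finite capacity in the box-ball system of Takahashi and Satsuma \cite{TS} and Takahashi and Matsukidaira \cite{TM}.

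We prove everything that we need about box-ball systems, but several of the methods are known. The reduction in \S\ref{sec:reduction} is a form of the $10$-elimination of \cite{YYT,MIT}, which Kakei, Nimmo, Tsujimoto, and Willox \cite{KNTW} apply to finite carriers. The angle variables in \S\ref{sec:ring} have the form found by Kuniba, Takagi, and Takenouchi \cite{KTT} and Kuniba and Sakamoto \cite{KS} for rings of equal boxes. We describe them by one circular track for each run length, as Pierson \cite{Pie} does for promotion of tableaux. Below density $1/2$, the independence of soliton components and its use for limit theorems are developed in \cite{FNRW,FG,Sud,OSS}; here we need density exactly $1/2$ and random capacities. The principle that a frozen random pattern with a Gaussian displacement produces a nested Gaussian current is the one in \cite{KSPIP,GMVK,IKFS}.

\subsection{Main results and organization}

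\begin{itemize}
\item In \S\ref{sec:background}, we define the automaton and box-ball arrays.
\item In \S\ref{sec:bbs}, we identify trajectories of the automaton with box-ball arrays (Theorem \ref{thm:bbs}).
\item In \S\ref{sec:reduction}, we describe a reduction that lowers each positive capacity by $1$ and splits off a conserved function.
\item In \S\ref{sec:ring}, we linearize the automaton on a ring (Theorem \ref{thm:ring}) and find all its orbit lengths and eigenvalues (Corollary \ref{cor:ring}).
\item In \S\ref{sec:diffusion}, we find the scaling limits of the structure factor and the integrated current (Theorem \ref{thm:diffusion}).
\item In \S\ref{sec:drude}, we compute the Drude weight at frequency $\pi$ (Theorem \ref{thm:drude}).
\end{itemize}

\subsection{Future directions}

Theorem \ref{thm:diffusion} gives convergence of the structure factor against test functions. It does not give pointwise asymptotics or control the second moment, so we ask:

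\begin{question}
Does the structure factor satisfy a local limit theorem, and does the Green--Kubo formula also give the diffusion constant $16/3$?
\end{question}

The box-ball system is the crystal limit of a solvable vertex model, which raises a second question:

\begin{question}
Is the Fredkin staircase a limit of a family of integrable quantum circuits with local gates?
\end{question}

\section{Background}\label{sec:background}

\subsection{The Fredkin staircase}

A \defn{configuration} is a sequence $\eta\in\{0,1\}^{\Z}$, whose $1$'s are particles. The \defn{gate} $U_i$ swaps $\eta_{i+1}$ and $\eta_{i+2}$ unless $(\eta_i,\eta_{i+3})=(0,1)$, in which case it is \defn{blocked} and does nothing. The \defn{layer} $V_\tau$ applies all the gates $U_i$ with $i\equiv\tau\pmod 3$. The \defn{Fredkin staircase} is the bijection $F=V_3V_2V_1$, with $V_1$ applied first. The configuration at time $t\in\Z$ is $F^t\eta$.

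The sites $3x-2,3x-1,3x$ form \defn{cell} $x$. Write $q(x,t)$ for the number of particles in cell $x$ at time $t$, minus $3/2$. Write $J(x,t)$ for the net number of particles moving from site $3x$ to site $3x+1$ between times $t$ and $t+1$. The \defn{infinite temperature} measure $\PP$ makes the $\eta_i$ independent fair bits. Every layer preserves $\PP$, since it swaps disjoint pairs under the control of sites that it does not change. The \defn{structure factor} and the \defn{integrated current} are
\[
C(x,t)=\E[q(x,t)\,q(0,0)],\qquad Q_t=J(0,0)+\dots+J(0,t-1).
\]

\subsection{Box-ball arrays}

A \defn{row} is a function $w:\Z\to\{0,1\}$, where $w(n)$ is the number of balls in box $n$. A \defn{passage} of \defn{capacity} $m\ge0$ from a row $w$ to a row $w'$ is a sequence of \defn{loads} $v:\Z\to\{0,\dots,m\}$ with
\begin{equation}\label{eq:passage}
v(n)=\min\bigl(m,\max(0,\,v(n-1)+2w(n)-1)\bigr),\qquad w'(n)=w(n)+v(n-1)-v(n).
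\end{equation}
That is, a carrier visits the boxes in order, takes a ball from each full box if it has room, and puts a ball in each empty box if it has one. Box $n$ is \defn{flipped} if $w'(n)\ne w(n)$. The map $(w(n),v(n-1))\mapsto(w'(n),v(n))$ is a bijection. A passage of capacity $0$ has $w'=w$, and a passage of capacity $1$ has $w'(n)=w(n-1)$.

An \defn{array} with capacities $(m_j)_{j\in\Z}$ consists of rows $w^j$ and passages $v^j$ of capacity $m_j$ from $w^{j-1}$ to $w^j$. Its \defn{heights} are the functions $H^j$, unique up to a common additive constant, such that
\begin{equation}\label{eq:heights}
H^j(n)-H^j(n-1)=2w^j(n)-1,\qquad H^j(n)-H^{j-1}(n)=m_j-2v^j(n).
\end{equation}
We also define counts $M^j_{>s}$ by setting $M^0_{>s}=0$ and letting $M^j_{>s}-M^{j-1}_{>s}$ be $1$ if $m_j>s$ and $0$ otherwise.

\section{The Fredkin staircase as a box-ball system}\label{sec:bbs}

\subsection{Boxes, letters, and blocks}

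We let the bits be carried by two kinds of objects. Initially, \defn{box} $n$ is at site $2-3n$, and \defn{letters} $2x$ and $2x+1$ are at sites $3x$ and $3x+1$. At every gate, the box and the letter on the two middle sites trade places, and if the gate is blocked they also trade values. This produces the same configurations as the original rule.

Number the layers so that layer $1$ is the first after time $0$. There are always two letters between consecutive boxes, and box $n$ meets letter $k$ in layer $k+2n-1$, on the sites $k-n$ and $k-n+1$. Let $b(n,k)$ and $c(n,k)$ be the values of the box and the letter just after this meeting. The outer sites of the gate hold letters $k-1$ and $k+1$, so the trajectories of $F$ are exactly the solutions on $\Z^2$ of
\begin{equation}\label{eq:rule}
\bigl(b(n,k),c(n,k)\bigr)=
\begin{cases}
\bigl(c(n-1,k),\,b(n,k-1)\bigr)&\text{if }c(n,k-1)=0\text{ and }c(n-1,k+1)=1,\\
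\bigl(b(n,k-1),\,c(n-1,k)\bigr)&\text{otherwise.}
\end{cases}
\end{equation}
Moving one time step forward adds $(1,1)$ to $(n,k)$, and moving one cell to the right adds $(-1,2)$.

Call $k$ a \defn{wall} if letters $k$ and $k+1$ have values $1$ and $0$. Letter $k$ can only change when letters $k-1$ and $k+1$ have values $0$ and $1$, and then neither $k-1$ nor $k$ is a wall, before or after the change. So the set $W$ of walls is conserved. The values $c(n,k)$ and $c(n,k+1)$ are both present after layer $k+2n$, so $W$ is also the set of positions of $10$ in each word $c(n,\cdot)$.

Suppose $W$ is unbounded in both directions, and list it as $\dots<k_{-1}<0\le k_0<k_1<\cdots$. The letters $k_{j-1}+1,\dots,k_j$ form \defn{block} $j$, which has length $\ell_j=k_j-k_{j-1}\ge2$ and capacity $m_j=\ell_j-2$. In $c(n,\cdot)$, this block reads $0^\alpha1^\beta$ with $\alpha,\beta\ge1$. We set
\[
v^j(n)=\beta-1,\qquad w^j(n)=b(n,k_j).
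\]

\begin{theorem}\label{thm:bbs}
The map $\eta\mapsto(w^j,v^j)_{j\in\Z}$ is a bijection from configurations with wall set $W$ to arrays with capacities $(m_j)$.
\end{theorem}

\begin{proof}
We follow one box through a block $0^\alpha1^\beta$ using \eqref{eq:rule}. The first and last letters are next to walls, so they cannot change.

Suppose the box enters with value $1$. It can only lose this value at a $0$ that lies between a $0$ and a $1$. If $\alpha=1$, there is no such letter and nothing changes. If $\alpha\ge2$, the box trades values with the last $0$. Every later letter has a $1$ on its left, so the box leaves with value $0$ and the block becomes $0^{\alpha-1}1^{\beta+1}$.

Suppose the box enters with value $0$. It can only change at a $1$ that lies between a $0$ and a $1$. If $\beta=1$, nothing changes. If $\beta\ge2$, the box trades values with the first $1$. Every later letter is a $1$, so the box leaves with value $1$ and the block becomes $0^{\alpha+1}1^{\beta-1}$.

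These are the four cases of \eqref{eq:passage}, so $(w^j,v^j)$ is an array. Conversely, the loads of an array determine $c$, and running each box through each block then determines $b$. By the same computation, the result satisfies \eqref{eq:rule}.
\end{proof}

\subsection{Heights and the infinite temperature measure}

The rule \eqref{eq:rule} conserves the sum of the two values. So there is a unique function $H$ with $H(0,0)=0$ and
\[
H(n,k)-H(n-1,k)=2b(n,k)-1,\qquad H(n,k)-H(n,k-1)=1-2c(n,k),
\]
and the functions $H^j(n)=H(n,k_j)$ are heights for the array. Put $h(x,t)=H(t-x,t+2x)$. Reading off the sites of the meetings gives
\begin{equation}\label{eq:h}
2q(x,t)=h(x-1,t)-h(x,t),\qquad 2J(x,t)=h(x,t+1)-h(x,t).
\end{equation}

\begin{prop}\label{prop:law}
Under $\PP$, the lengths $\ell_1,\ell_2,\dots$ are independent of each other and of $(k_j)_{j\le0}$, with $\PP(\ell_j=\ell)=(\ell-1)2^{-\ell}$. Given $W$, each row $w^j$ consists of independent fair bits.
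\end{prop}

\begin{proof}
The letters are independent fair bits. After the first wall $k_0\ge0$, their successive runs therefore have independent geometric lengths of mean $2$, and each block consists of two runs.

For the second claim, fix $n$ and $k$, and consider the configuration just after box $n$ meets letter $k$. It has law $\PP$, the value $b(n,k)$ is one of its bits, and $W$ is a function of its letters. If $k\in W$, we can recover all the values $b(n',k)$ with $n'<n$ from the bits to the right of box $n$ by undoing gates, because the only other input to those gates is letter $k$, which is always $1$. So on the event $k\in W$, the bit $b(n,k)$ is fair given $W$ and these earlier values.
\end{proof}

\section{Reducing an array}\label{sec:reduction}

The main idea of this section is that if we shorten every run of equal values by $1$ and lower the capacity by $1$, a passage remains a passage. Some runs disappear in the process, and we keep a record of them by labelling the runs.

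\subsection{Labellings}

A \defn{labelling} of a row $w$ is a nondecreasing function $A:\Z\to\Z$ with $A(n)\equiv w(n)\pmod2$. It is \defn{tight} if all its increments are $0$ or $1$. Every row has a tight labelling, which is unique up to an even constant. Given a passage from $w$ to $w'$, let $A'(n)=A(n)-1$ if box $n$ is flipped, and let $A'(n)=A(n)$ otherwise.

\begin{lemma}\label{lem:tight}
The function $A'$ is a labelling of $w'$, and it is tight if $A$ is.
\end{lemma}

\begin{proof}
If $w(n)=w(n+1)$ and box $n+1$ is flipped, then so is box $n$. So an increment $0$ becomes $0$ or $1$. No increment drops by more than $1$, so $A'$ is a labelling. If $m\ge1$ and $w(n)\ne w(n+1)$, then box $n+1$ is flipped, so an increment $1$ also becomes $0$ or $1$. If $m=0$, then $A'=A$.
\end{proof}

A \defn{labelled array} is an array with labellings $A^j$ of its rows such that $A^j=(A^{j-1})'$. From now on, ``unbounded'' means unbounded in both directions.

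If $A$ is unbounded, put $y_a=\max\{n:A(n)<a\}$, so that the boxes with label $a$ form the possibly empty \defn{run} $(y_a,y_{a+1}]$. Given a passage, put $f_a=v(y_a)$ for even $a$ and $f_a=m-v(y_a)$ for odd $a$. The carrier flips exactly the first $d_a$ boxes of run $a$, where
\begin{equation}\label{eq:toda}
d_a=\min(f_a,\,y_{a+1}-y_a),\qquad f_{a+1}=m-f_a+d_a,\qquad y'_a=y_a+d_a,
\end{equation}
and $y'_a$ is defined from $A'$. Conversely, every sequence $f_a\in\{0,\dots,m\}$ satisfying \eqref{eq:toda} comes from a unique passage. This is the Toda form of the box-ball system (compare \cite{Mae}).

\subsection{The reduction step}

Call a tightly labelled array \defn{reducible} if both $A^0(n)$ and $n-A^0(n)$ are unbounded. The same then holds in every row.

\begin{prop}\label{prop:reduce}
The substitution
\[
\hat y^j_a=y^j_a-a+1-M^j_{>0},\qquad \hat f^j_a=f^j_a-1\quad(\text{when }m_j\ge1)
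\]
is a bijection from reducible tightly labelled arrays with capacities $m_j$ to arrays with capacities $\max(m_j-1,0)$ and unbounded labellings $\hat A^j$. It has the following properties, where $\hat n=n-A^j(n)-M^j_{>0}$.
\begin{enumerate}[label=(\arabic*)]
\item We can write $\hat A^j=B^j+2Z$, where $(B^j)$ is a tight labelling of the reduced array and $Z$ is a nondecreasing function that does not depend on $j$. The function $Z$ is unique up to a constant.
\item We have $\hat A^j(\hat n)\le A^j(n)\le\hat A^j(\hat n+1)$.
\item The formula $\hat H^j(\hat n)=\frac12\bigl(H^j(n-1)+H^j(n)\bigr)$ defines heights for the reduced array.
\end{enumerate}
\end{prop}

\begin{proof}
In a tight labelling all runs are nonempty, so if $m\ge1$, then \eqref{eq:toda} gives $f_a\ge1$ and $d_a\ge1$ for all $a$. The equations \eqref{eq:toda} are unchanged if we subtract $1$ from $m$, from each $f_a$, from each $d_a$, and from each run length, which is what the substitution does. A passage of capacity $0$ changes neither $y$ nor $\hat y$. Reducibility says that $\hat y^j_a$ is unbounded in $a$, so it defines a labelling of all of $\Z$. Each of these steps can be reversed, which proves the bijection.

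For (1), we must take $Z(n+1)-Z(n)=\lfloor(\hat A^0(n+1)-\hat A^0(n))/2\rfloor$, and then $B^0=\hat A^0-2Z$ is tight. Let $(B^j)$ be the tight labelling of the reduced array that extends $B^0$, which exists by Lemma \ref{lem:tight}. Each passage subtracts the same function from $\hat A$ as from $B$, so $\hat A^j-B^j=2Z$ for all $j$.

For (2), if $n$ is in run $a$, then $\hat y^j_a\le\hat n\le\hat y^j_{a+1}$.

For (3), if boxes $n$ and $n+1$ have different values, they have the same $\hat n$ and the same midpoint height. If they have equal values, then $\hat n$ increases by $1$ and the midpoint height changes by $2w^j(n)-1$. So $\hat H^j$ is well defined and satisfies the first equation in \eqref{eq:heights}. It therefore suffices to check the second equation at one point of each passage with $m\ge1$. For odd $a$, we have $\hat H^j(\hat y^j_a)=H^j(y^j_a)+\frac12$. The load at $y'_a$ is $m-f_a+d_a$, so the second equation at $y'_a$ reads
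\[
H'(y'_a)-H(y_a)=2f_a-d_a-m.
\]
The right side is unchanged when we subtract $1$ from $f_a$, $d_a$, and $m$, as needed.
\end{proof}

We can repeat the reduction on $(B^j)$ as long as it is reducible. We call the original array \defn{level} $0$, and write $w^j_s$, $A^j_s$, and $H^j_s$ for the rows, tight labellings, and heights at level $s$. We write $Z_s$ for the function split off on reaching level $s$. Box $n$ of row $j$ has \defn{coordinates} $n_s$ given by
\begin{equation}\label{eq:coords}
n_0=n,\qquad n_{s+1}=n_s-A^j_s(n_s)-M^j_{>s}.
\end{equation}
Put $M^j_s=M^j_{>s-1}-M^j_{>s}$, which counts the passages of capacity $s$. Parts (1) and (2) give
\begin{equation}\label{eq:counting}
0\ \le\ n_{s-1}-2n_s+n_{s+1}-2Z_s(n_s)-M^j_s\ \le\ 1+2\bigl(Z_s(n_s+1)-Z_s(n_s)\bigr).
\end{equation}

\begin{example}
An empty carrier of capacity $2$ turns the boxes $1,\dots,8$ from $11100100$ into $00111010$. The run boundaries $(y_1,\dots,y_4)$ go from $(0,3,5,6)$ to $(2,5,6,7)$, so the reduced ones go from $(0,2,3,3)$ to $(1,3,3,3)$. The reduced run $11$ moves one step, as it should for capacity $1$. The repeated boundary stays at $3$, where $Z$ has a jump.
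\end{example}

\section{Orbit lengths and eigenvalues on a ring}\label{sec:ring}

\subsection{Linearization (Theorem \ref{thm:ring})}

A configuration on a \defn{ring} of $N$ cells is one with period $3N$, so its letters have period $2N$. If it has no walls, then all letters are equal, no gate is blocked, and $F$ just rotates the boxes by one cell. So fix a nonempty wall set $W=W+2N$, with $p$ blocks in each period.

\begin{definition}
A \defn{type} is a list $r_1,\dots,r_g$ of nonnegative integers, with $g=0$ or $r_g>0$, such that the numbers
\[
N_s=N+\sum_{j=1}^p\min(s,m_j)-2\sum_{u=1}^g\min(s,u)\,r_u
\]
satisfy $N_s>0$ for $s<g$ and $N_g\ge0$. Put $S=\{s:r_s>0\}$.
\begin{itemize}
\item A \defn{residue} is a single bit if $N_g>0$. If $N_g=0$, it assigns an element of $\{0,\dots,m_j-g\}$ to each block with $m_j\ge g$, with period $p$ in $j$.
\item For $s\in S$, a \defn{track} is a nondecreasing integer sequence $(z_{s,a})_{a\in\Z}$ with $z_{s,a+r_s}=z_{s,a}+N_s$. We picture it as $r_s$ solitons of size $s$ on a circle of length $N_s$.
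\item For $s\in S$, the $s^{\text{th}}$ \defn{slide} replaces every $z_{u,a}$ by $z_{u,a+\delta_{us}}+2\min(u,s)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:ring}
Ring configurations with wall set $W$ are in bijection with choices of a type, a residue, and a track for each $s\in S$, modulo the group generated by the slides. The map $F$ replaces $W$ by $W-1$, preserves the type, and carries the residue along with the blocks. It replaces $z_{s,a}$ by $z_{s,a}-1$ if $0\notin W$, and by $z_{s,a}-1+\min(s,m_1)$ if $0\in W$.
\end{theorem}

In particular, the gaps on each track never change. The integers $e$ for which $z_{s,a+e}-z_{s,a}$ does not depend on $a$ form a group $(r_s/\gamma_s)\Z$, and we call $\gamma_s$ the \defn{symmetry order} of the track. Let $d\mid 2N$ be the least period of $W$ together with its residue. For $u,s\in S$, define the integers
\[
\Lambda_{us}=\frac{\delta_{us}N_s+2\min(u,s)\,r_s}{\gamma_s},\qquad
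\theta_s=\frac d{2N}\sum_{j=1}^p\min(s,m_j)-d.
\]
The \defn{sector} of a configuration consists of everything obtained from it by applying $F$ and by translating individual tracks. The sectors partition the ring configurations that have a wall.

\begin{corollary}\label{cor:ring}
A sector has $d\det\Lambda$ elements, and every orbit in it has length $d$ times the least common denominator of the entries of $\Lambda^{-1}\theta$. The eigenvalues of $F$ on the span of the sector, with multiplicity, are the solutions $\lambda$ of $\lambda^d=\exp\bigl(i\sum_s\theta_s\alpha_s\bigr)$, where $\alpha\in(\R/2\pi\Z)^S$ ranges over the solutions of the Bethe equations
\[
\sum_{u\in S}\Lambda_{us}\,\alpha_u\equiv0\pmod{2\pi}\qquad(s\in S).
\]
\end{corollary}

\subsection{Proofs of Theorem \ref{thm:ring} and Corollary \ref{cor:ring}}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
For $N\ge1$, call an array \defn{$N$-periodic} if $m_{j+p}=m_j$, $w^{j+p}(n)=w^j(n+N)$, and $v^{j+p}(n)=v^j(n+N)$. By Theorem \ref{thm:bbs}, ring configurations correspond to $N$-periodic arrays. We will classify these for arbitrary $N$ and capacities.

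Choose a tight labelling. Since it is unique up to an even constant, the number
\begin{equation}\label{eq:kappa}
2\kappa=\bigl(A^j(n+N)-A^j(n)\bigr)+\bigl(A^j(n)-A^{j+p}(n)\bigr)
\end{equation}
is even and does not depend on $n$ or $j$. The two terms lie in $[0,N]$ and $[0,M^p_{>0}]$, so both $\kappa$ and $\hat N=N+M^p_{>0}-2\kappa$ are nonnegative.

\begin{lemma}\label{lem:cases}
Tightly labelled $N$-periodic arrays with a given value of $\kappa$ are described as follows.
\begin{enumerate}[label=(\arabic*)]
\item If $\kappa=0$, the labelling is constant, and the boxes and carriers are all empty or all full.
\item If $\hat N=0$, they correspond to choices of an integer $z$ and an element of $\{0,\dots,m_j-1\}$ for each $j$ mod $p$ with $m_j\ge1$.
\item If $\kappa,\hat N>0$, they correspond by Proposition \ref{prop:reduce} to pairs $(B,Z)$, modulo $(B,Z)\sim(B+2,Z-1)$, where $B$ is a tightly labelled $\hat N$-periodic array, $Z$ is nondecreasing, $Z(n+\hat N)=Z(n)+r$ for a constant $r$, and $B$ has parameter $\kappa-r$.
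\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{eq:kappa}. For the other parts, note that for an unbounded labelling, periodicity says that $y^{j+p}_a=y^j_{a+2\kappa}-N$ and $f^{j+p}_a=f^j_{a+2\kappa}$. Equivalently,
\begin{equation}\label{eq:hatperiodic}
\hat y^{j+p}_a=\hat y^j_{a+2\kappa}-\hat N,\qquad \hat f^{j+p}_a=\hat f^j_{a+2\kappa}.
\end{equation}

If $\hat N=0$, then \eqref{eq:kappa} shows that every row alternates and every passage of positive capacity flips every box. So $\hat y^j_a$ is a constant $z$, and \eqref{eq:toda} becomes $\hat f_{a+1}=m-1-\hat f_a$. Each such passage is thus described by an arbitrary value $\hat f_0\in\{0,\dots,m-1\}$, and \eqref{eq:hatperiodic} says that these values have period $p$. This proves (2).

For (3), we first check reducibility. By the bijectivity of \eqref{eq:passage}, an $N$-periodic array is determined by $w^0(1),\dots,w^0(N)$ and $v^1(0),\dots,v^p(0)$. So there are finitely many such arrays, and since shifting $n$ permutes them, their rows are periodic. The array is therefore reducible unless $w^0$ is constant or alternating. A passage over a constant row flips nothing, which would give $\kappa=0$. A passage of positive capacity over an alternating row flips everything, which would give $\hat N=0$.

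Now \eqref{eq:hatperiodic} says that the reduced array is $\hat N$-periodic with $\hat A^{j+p}(n)=\hat A^j(n+\hat N)-2\kappa$. The increments of $Z$ can be read from any $\hat A^j$, so they have period $\hat N$, and then $B$ has parameter $\kappa-r$. Conversely, for any such pair, $B+2Z$ is unbounded, because either $r>0$ or the rows of $B$ are periodic and nonconstant. So we can reverse the reduction.
\end{proof}

Apply part (3) repeatedly, obtaining parameters $N_s$ and $\kappa_s$ at level $s$, until part (1) or (2) applies. This must happen, because $N_{s+1}=N_s-2\kappa_s$ once $s\ge\max_jm_j$. If part (1) applies at level $g$, we normalize the constant $A_g$ to be $0$ or $1$ and take it as the residue. If part (2) applies at level $g-1$, we put $N_g=\kappa_g=0$ and $z_{g,a}=z$, and take the remaining data as the residue. In both cases, we put $r_s=\kappa_{s-1}-\kappa_s$. Then $N_s-N_{s-1}=M^p_{>s-1}-2\sum_{u\ge s}r_u$, so we get a type.

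If $r_s=0$, we normalize $Z_s=0$. Every other $Z_s$ corresponds to a track by $Z_s(n)=\max\{a:z_{s,a}<n\}$. By Lemma \ref{lem:cases}, every choice of type, residue, and tracks arises from exactly one labelled array.

The choices we made are the even constants in $A_0,\dots,A_{g-1}$, subject to $Z_s=0$ for $s\notin S$. Any two choices differ by the operations of adding $2$ to all of $A_0,\dots,A_{s-1}$, for $s\in S$, and their inverses. By \eqref{eq:coords}, this operation shifts the coordinate at level $u$ by $-2\min(u,s)$. It also adds $1$ to $Z_s$, so it is the inverse of the $s^{\text{th}}$ slide. This proves the bijection.

Finally, $F$ replaces $b(n,k)$ and $c(n,k)$ by $b(n+1,k+1)$ and $c(n+1,k+1)$. This turns $W$ into $W-1$ and shifts the coordinate at every level by $-1$. If $0\in W$, then the old row $1$ also becomes row $0$. This lowers the count $M_{>u}$ of each row by $1$ for every $u<m_1$, so by \eqref{eq:coords} it shifts the coordinate at level $s$ by $\min(s,m_1)$.
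\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ring}]
A product of slides acts as a translation of the tracks exactly when the exponent of the $s^{\text{th}}$ slide is a multiple of $r_s/\gamma_s$ for each $s$. The translations obtained this way form the lattice $\Lambda\Z^S$. We have $\det\Lambda>0$, since $\Lambda$ is obtained from the positive definite matrix $(\delta_{us}N_s/r_s+2\min(u,s))$ by scaling its columns by positive numbers.

The wall set and residue first return after $d$ steps, and by Theorem \ref{thm:ring}, $F^d$ translates the tracks by $\theta$. So the sector consists of $d$ copies of the group $\Z^S/\Lambda\Z^S$, which $F$ permutes cyclically, and $F^d$ acts on each copy by adding $\theta$. This gives the orbit length. It also gives the eigenvalues, since the solutions of the Bethe equations are the characters of this group.
\end{proof}

\begin{example}
Take $N=2$ and $W=4\Z$, so there is one block, of capacity $2$, and there are $2^2\cdot3=12$ configurations. Here $d=4$, and the possible types are as follows:
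\begin{center}
\begin{tabular}{c|c|c|c|c|c}
type & $N_g$ & residues & $\Lambda$ & $\theta$ & orbit length\\ \hline
empty & $2$ & $2$ & & & $4$\\
$(1)$ & $1$ & $2$ & $3$ & $-3$ & $4$\\
$(0,1)$ & $0$ & $1$ & $4$ & $-2$ & $8$
\end{tabular}
\end{center}
These account for $2+2\cdot3+4=12$ configurations. An orbit of the last type, written as $\eta_1\cdots\eta_6$, is
\[
010011\to101100\to111000\to110010\to001101\to001110\to101010\to100011\to010011.
\]
\end{example}

\section{Diffusion and current fluctuations}\label{sec:diffusion}

\subsection{The scaling limits (Theorem \ref{thm:diffusion})}

From now on we work on the line under $\PP$. Let $\NN$ and $\NN'$ be independent standard normal variables, and let $\sigma=\sqrt{32/3}$.

\begin{theorem}\label{thm:diffusion}
As $t\to\infty$, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item For every compactly supported $C^2$ function $\Phi$,
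\[
\sum_{x\in\Z}C(x,t)\,\Phi\!\left(\frac{3x}{\sqrt t}\right)\longrightarrow\frac34\,\E\,\Phi(\sigma\NN).
\]
\item The rescaled current $t^{-1/4}Q_t$ converges to $\frac12\sqrt{\sigma|\NN|}\,\NN'$ in distribution, and its second moment converges as well.
\end{enumerate}
\end{theorem}

Since cell $x$ is at site $3x$, part (1) says that the diffusion constant is $\sigma^2/2=16/3$, measured in sites and time steps. It also shows that if $\sqrt t\,C(x,t)$ converges locally uniformly to a function of $x/\sqrt t$, then that function is Gaussian, contrary to the scaling form proposed in \cite{SVG}.

The idea of the proof is to reduce until all the relevant capacities are $0$. What remains is a frozen row, and $h(x,t)$ is an increment of its height. We will locate the two ends of that increment by solving \eqref{eq:counting}.

\subsection{The distribution of the tracks}

Let $o_s$ be the coordinates of box $0$ of row $0$, and put
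\[
e_s(n)=A^0_s(o_s+n+1)-A^0_s(o_s+n),\qquad \zeta_s(n)=Z_s(o_s+n+1)-Z_s(o_s+n).
\]
These do not depend on the constants chosen in the labellings. They are functions of $w^0$, so by Proposition \ref{prop:law} they are independent of $W$.

\begin{lemma}\label{lem:tracks}
Almost surely, every level is reducible. For each $K$, the variables $\zeta_s(n)$ with $1\le s\le K$ and $n\ne0$, the variables $e_K(n)$ with $n\in\Z$, and the bit $w^0_K(o_K)$ are all independent. The bit is fair, and for $n\ne0$,
\[
\PP\bigl(e_K(n)=1\bigr)=\frac1{K+2},\qquad \PP\bigl(\zeta_s(n)\ge i\bigr)=(s+1)^{-2i}\quad(i\ge0).
\]
The variables $\zeta_s(0)$ have exponential tails, uniformly in $s$.
\end{lemma}

\begin{proof}
We use induction on $K$, with Proposition \ref{prop:law} as the case $K=0$. Given the claim for $K$, the sequence $e_K$ takes both values infinitely often in both directions, so level $K$ is reducible. The fibers of $n\mapsto n-A^0_K(n)$ cut $e_K$ into words $1^\nu0$, and the exponents $\nu(n)$ are the increments of the reduced labelling. We number them so that word $0$ contains $e_K(0)$.

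Condition on $e_K(0)$ and read outward in both directions. This shows that the $\nu(n)$ are independent, that $\PP(\nu(n)\ge i)=(K+2)^{-i}$ for $n\ne0$, and that $\nu(0)$ is at most $1$ plus the sum of two such variables. They are functions of $e_K$, so they are independent of the earlier $\zeta_s(n)$ with $n\ne0$. Now $\nu=e_{K+1}+2\zeta_{K+1}$. The quotient and remainder of a geometric variable on division by $2$ are independent, and here they have the stated laws.

Finally, $w^0_K(o_K)$ is the sum mod $2$ of a function of $e_0$ and the fair bit $w^0(0)$, which is independent of $e_0$.
\end{proof}

For $n\ne0$, the variable $\zeta_s(n)$ thus has mean $\mu_s=1/(s(s+2))$ and variance $(s+1)^2\mu_s^2$.

\subsection{Proof of Theorem \ref{thm:diffusion}}

\begin{prop}\label{prop:height}
If $t\to\infty$ and $x/\sqrt t\to\xi$, then $t^{-1/4}h(x,t)$ converges in distribution to $\sqrt{|3\xi+\sigma\NN|}\,\NN'$, and $t^{-1/2}\,\E\,h(x,t)^2\to\E|3\xi+\sigma\NN|$.
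\end{prop}

\begin{proof}
Write $X=O_*(Y)$ if $\PP(|X|>t^\epsilon Y)$ decays faster than every power of $t$, for each $\epsilon>0$. All such bounds below are uniform in their indices, so they hold simultaneously for polynomially many indices.

Put $K=\lceil(\ln t)^2\rceil$, $n=t-x$, and $k=t+2x$, and let $j$ be the largest index with $k_j\le k$. Outside an event whose probability decays faster than every power of $t$, we have $k_0\le K$ and $m_1,\dots,m_{j+1}\le K$, so we assume this. Let $n_s$ be the coordinates of box $n$ of row $j$, and put $u_s=n_s-o_s$. Since $0\le A^0_s-A^j_s\le M^j_{>s}$, equation \eqref{eq:coords} gives $|u_{s+1}|\le|u_s|+j$. So $|u_s|\le t^2$ for $s\le K+1$ and large $t$.

For $1\le s\le K$, define the walks
\begin{align*}
Y_s(u)&=Z_s(o_s+u)-Z_s(o_s)-\mu_su,\\
Y_0(u)&=A^0_K(o_K+u)-A^0_K(o_K)-u/(K+2),\\
P(u)&=H^0_K(o_K+u)-H^0_K(o_K).
\end{align*}
At level $K$, the passages $1,\dots,j$ have capacity $0$, so $A^j_K=A^0_K$ and $H^j_K=H^0_K$. Each reduction changes the height at a box by $1/2$, by Proposition \ref{prop:reduce}(3). Thus
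\begin{equation}\label{eq:frozen}
h(x,t)=H^j(n)-H^0(0)+O(K)=P(u_K)+O(K).
\end{equation}

\begin{lemma}\label{lem:walks}
If $Y$ is any of $Y_0,\dots,Y_K,P$, then $Y(u)-Y(u')=O_*(|u-u'|^{1/2})$ for $|u|,|u'|\le t^2$. For deterministic $u$, we have $\|P(u)\|_2=\sqrt{(K+1)|u|}+O(K)$. If also $(K+1)|u|/\sqrt t\to a>0$, then $t^{-1/4}P(u)$ converges in distribution to $\sqrt a\,\NN'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tracks}, the steps of each $Y_s$ have uniformly bounded moments of every order, and apart from one step they are independent and centered. The bound for $Y_s$ then follows from the inequalities of Burkholder and Markov.

On either side of $0$, the steps $\epsilon_1,\epsilon_2,\ldots\in\{\pm1\}$ of $P$ form a Markov chain that changes sign with probability $1/(K+2)$. Put $\rho=K/(K+2)$. The variables $D_i=(\epsilon_{i+1}-\rho\epsilon_i)/(1-\rho)$ are martingale differences, bounded by $K+2$, with conditional variance $(1+\rho)/(1-\rho)=K+1$. Also $P(u)=D_1+\dots+D_{|u|}+O(K)$. The claims about $P$ follow from Burkholder's inequality, orthogonality, and the martingale central limit theorem.
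\end{proof}

Let $\omega_s=\PP(m_1=s)=(s+1)2^{-s-2}$. The first four moments of $\ell_1$ are $4$, $20$, $124$, and $932$, so
\begin{equation}\label{eq:moments}
\sum_s s(s+2)\omega_s=12,\qquad \E[\ell_1(\ell_1-5)]=0,\qquad \E[\ell_1^2(\ell_1-5)^2]=192.
\end{equation}
The moment bound used for $Y_s$ also applies to centered sums over the independent blocks. In particular, $j=t/4+O_*(\sqrt t)$ and $M^j_s=\omega_st/4+O_*(\sqrt t)$.

\begin{lemma}\label{lem:displacement}
Put $\phi_s=\dfrac{s^2+5s+8}{2^{s+3}(s+1)}$. Then $(K+1)u_K=X+O_*(t^{1/4})$, where
\[
X=-3x-\frac13\sum_{1\le i\le t/4}\ell_i(\ell_i-5)-\frac23\sum_{s=1}^Ks(s+2)\sum_{1\le i\le t\phi_s}\bigl(\zeta_s(i)-\mu_s\bigr).
\]
\end{lemma}

\begin{proof}
Subtract \eqref{eq:counting} for box $0$ of row $0$ from \eqref{eq:counting} for box $n$ of row $j$. For $1\le s\le K$, we get
\[
u_{s-1}-(2+2\mu_s)u_s+u_{s+1}=R_s,\qquad R_s=M^j_s+2Y_s(u_s)+O_*(1).
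\]
By \eqref{eq:coords}, the boundary conditions are $u_0=n$ and $u_{K+1}=\frac{K+1}{K+2}u_K-Y_0(u_K)$.

The homogeneous recurrence has the solutions $s(s+2)$ and $1/(s+1)$, with Wronskian $3$. The first vanishes at $s=0$, and the second satisfies the homogeneous condition at the other end. So the unique solution is
\begin{equation}\label{eq:green}
u_s=\frac n{s+1}-\sum_{i=1}^KG(s,i)R_i-G(s,K)Y_0(u_K),\qquad
G(s,i)=\frac{\min(s,i)\,(\min(s,i)+2)}{3\,(\max(s,i)+1)}.
\end{equation}

We use this formula twice. By the bound $|u_s|\le|n|+Kj$ and Lemma \ref{lem:walks}, each $Y$ term is $O_*(\sqrt t)$. By \eqref{eq:moments},
\[
\frac1{s+1}-\frac14\sum_{i\ge1}G(s,i)\,\omega_i
=\frac1{12(s+1)}\sum_{i>s}\frac{i(i+1)(i+2)-s(s+1)(s+2)}{2^{i+2}}=\phi_s,
\]
and the terms with $i>K$ on the left are negligible. So \eqref{eq:green} first gives $u_s=t\phi_s+O_*(\sqrt t)$.

Lemma \ref{lem:walks} now shows that $Y_s(u_s)=\sum_{1\le i\le t\phi_s}(\zeta_s(i)-\mu_s)+O_*(t^{1/4})$. It also shows that $Y_0(u_K)=O_*(t^{1/4})$, since $t\phi_K\to0$. For the remaining terms,
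\[
\frac13\sum_{s=1}^Ks(s+2)M^j_s=\sum_{i=1}^j\Bigl(\ell_i+\frac{\ell_i(\ell_i-5)}3\Bigr)
=k+\frac13\sum_{1\le i\le t/4}\ell_i(\ell_i-5)+O_*(t^{1/4}).
\]
We substitute these into \eqref{eq:green} with $s=K$, and use $(K+1)G(K,i)=i(i+2)/3$ and $n-k=-3x$.
\end{proof}

The variable $X+3x$ is a sum of $O(t)$ independent centered terms with fourth moments $O(K^8)$. The sums $\sum_{i\ge1}i^e2^{-i}$ equal $2,6,26$ for $e=1,2,3$, so
\[
\sum_{s\ge1}(s+1)^2\phi_s=\frac14\sum_{i\ge2}\frac{i^3+3i^2+4i}{2^i}=12.
\]
Together with \eqref{eq:moments}, this gives
\[
\frac{\operatorname{Var}X}t\longrightarrow\frac19\cdot\frac{192}4+\frac49\cdot12=\frac{32}3.
\]
By Lyapunov's theorem, $X/\sqrt t$ converges in distribution to $-3\xi-\sigma\NN$. Its second moments are bounded, so $\E|X|/\sqrt t\to\E|3\xi+\sigma\NN|$.

Put $u^*=\lfloor X/(K+1)\rfloor$. By \eqref{eq:frozen} and Lemmas \ref{lem:walks} and \ref{lem:displacement}, we have $h(x,t)-P(u^*)=O_*(t^{1/8})$. This difference is always $O(t+|X|)$, so its $L^2$ norm is $o(t^{1/4})$. By Lemma \ref{lem:tracks}, $u^*$ is independent of the walk $P$. Conditioning on $u^*$ and applying Lemma \ref{lem:walks} proves both claims.
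\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffusion}]
By \eqref{eq:h}, we have $Q_t=h(0,t)/2$, so (2) is the case $x=0$ of Proposition \ref{prop:height}.

For (1), write $E(x)=\E\,h(x,t)^2$. Expressing both factors of $C(x,t)$ by \eqref{eq:h} and using translation invariance gives
\[
8\,C(x,t)=E(x+1)-2E(x)+E(x-1).
\]
Proposition \ref{prop:height} holds along every sequence with $x/\sqrt t$ convergent, so the convergence of $E(x)/\sqrt t$ is uniform for bounded $x/\sqrt t$. Summing by parts twice, we get
\[
\sum_xC(x,t)\,\Phi\!\left(\frac{3x}{\sqrt t}\right)\longrightarrow\frac38\int_{\R}\E|y+\sigma\NN|\;\Phi''(y)\,dy=\frac34\,\E\,\Phi(\sigma\NN).\qedhere
\]
\end{proof}

\section{The finite-frequency Drude weight}\label{sec:drude}

\subsection{The exact value (Theorem \ref{thm:drude})}

Let $\mathcal C(t)=\sum_x\E[J(x,t)J(0,0)]$ be the autocorrelation of the total current, per cell. Only finitely many terms are nonzero.

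\begin{theorem}\label{thm:drude}
The Drude weight at frequency $\pi$ is
\[
\lim_{T\to\infty}\frac1T\sum_{t=1}^T(-1)^t\,\mathcal C(t)=\frac{12+\ln3}{128}.
\]
\end{theorem}

We will show that the whole weight comes from the conditional mean of the current given the walls. Put $I(n,k)=b(n,k-1)-c(n,k)$, so that $J(x,t-1)=I(t-x,t+2x)$ by \eqref{eq:h}. After any layer, and given $W$, the boxes are fair bits, each block of length $\ell$ is uniform among its $\ell-1$ possible words, and all of these are independent. So if letter $k$ is in position $i\in\{0,\dots,\ell-1\}$ of a block of length $\ell$, then
\[
\E[I(n,k)\mid W]=\psi_k:=\frac12-\frac i{\ell-1}.
\]
Writing $\Gamma(n,k)=\Cov(I(0,0),I(n,k)\mid W)$, we get
\begin{equation}\label{eq:split}
\mathcal C(t)=\sum_{k\equiv t\ (\mathrm{mod}\ 2)}\E[\psi_0\psi_k]+\mathcal R(t),\qquad
\mathcal R(t)=\sum_{k+2n=3t}\E\,\Gamma(n,k).
\end{equation}

\subsection{Proof of Theorem \ref{thm:drude}}

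We treat the two terms of \eqref{eq:split} in separate lemmas.

\begin{lemma}\label{lem:walls}
The first term of \eqref{eq:split} equals $(-1)^t(12+\ln3)/128$.
\end{lemma}

\begin{proof}
The term is $\frac12(\Sigma_++(-1)^t\Sigma_-)$, where $\Sigma_\pm=\sum_k(\pm1)^k\E[\psi_0\psi_k]$. These series converge exponentially fast, since $\psi_k$ is centered and is determined by the letters out to the nearest walls. We group the terms by blocks. The walls form a stationary renewal process of density $1/4$, so $\Sigma_\pm=\frac14\sum_{j\in\Z}\E[\chi_0\chi_j]$, where $\chi_j$ is the sum of $(\pm1)^k\psi_k$ over block $j$ and all blocks now have independent lengths distributed as $\ell_1$.

With the plus sign, every $\chi_j$ is $0$. With the minus sign, $\chi_j=\pm a(\ell_j)$, where the sign is given by the parity of the first letter of the block, and
\[
a(\ell)=\frac{\ell}{2(\ell-1)}\ \text{ for even }\ell,\qquad a(\ell)=0\ \text{ for odd }\ell.
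\]
Summing against $(\ell-1)2^{-\ell}$ gives
\[
\E(-1)^{\ell_1}=\frac19,\qquad \E\,a(\ell_1)=\frac49,\qquad \E\,a(\ell_1)^2=\frac{11}{36}+\frac{\ln3}{16}.
\]
For $j\ge1$, the relative sign of $\chi_0$ and $\chi_j$ is $(-1)^{\ell_0+\dots+\ell_{j-1}}$, so $\E[\chi_0\chi_j]=(4/9)^2\,9^{-(j-1)}$. Thus
\[
\Sigma_-=\frac14\left(\frac{11}{36}+\frac{\ln3}{16}+2\cdot\frac{16}{81}\cdot\frac98\right)=\frac{12+\ln3}{64}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:remainder}
We have $\sum_{t=1}^T(-1)^t\mathcal R(t)=o(T)$.
\end{lemma}

\begin{proof}
The idea is to pair blocks of capacity $0$ with blocks of capacity $1$, which are equally likely, so that the sum telescopes.

Almost surely, every row contains arbitrarily long runs of $0$'s arbitrarily far in the negative direction, and these empty the carrier. So given $W$, any row determines all later rows and loads, by a rule that commutes with shifting $n$. By Proposition \ref{prop:law}, we can therefore generate all the $I(n,k)$ with $k\ge0$ by feeding a row of independent fair bits into the block containing letter $0$. Since the Bernoulli shift is mixing,
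\begin{equation}\label{eq:mixing}
\Gamma(n,k)\to0\quad\text{almost surely as }|n|\to\infty,\text{ for each fixed }k\ge0.
\end{equation}
Let $\mathcal R^+(t)$ be the part of $\mathcal R(t)$ with $k>0$. Stationarity gives $\E\,\Gamma(n,k)=\E\,\Gamma(-n,-k)$ for the terms of $\mathcal R(t)$, so $\mathcal R(t)=\mathcal R^+(t)+\mathcal R^+(-t)+o(1)$.

For $m\in\{0,1\}$, let $\mathcal E^m_k$ be the event that some block of capacity at most $1$ lies within the letters $1,\dots,k-1$, and that the first such block has capacity $m$. Since $\omega_0=\omega_1$, lengthening that block by one letter is a measure-preserving bijection of wall sets from $\mathcal E^0_k$ to $\mathcal E^1_{k+1}$. It replaces the identity passage by the shift $w'(n)=w(n-1)$, so it moves everything beyond that block by $(1,1)$ and leaves everything before it unchanged. Hence
\[
\E[\Gamma(n+1,k+1);\,\mathcal E^1_{k+1}]=\E[\Gamma(n,k);\,\mathcal E^0_k].
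\]
The probability that neither $\mathcal E^0_k$ nor $\mathcal E^1_k$ occurs is exponentially small in $k$. By \eqref{eq:mixing} and dominated convergence, we get, as $|t|\to\infty$,
\[
\mathcal R^+(t)=\mathcal B(t)+\mathcal B(t-1)+o(1),\qquad
\mathcal B(t)=\sum_{k+2n=3t,\ k>0}\E[\Gamma(n,k);\,\mathcal E^0_k].
\]
The alternating sums of $\mathcal B(t)+\mathcal B(t-1)$ telescope, so it remains to show that $\mathcal B(t)=o(|t|)$.

Given $W$, functions of two disjoint intervals of sites at the same time are independent unless one block meets both intervals. That event has probability exponentially small in the distance between them. The current $J(x,t-1)$ depends only on sites within $O(|t|)$ of $3x$ at time $0$, so for a large constant $c$, the terms of $\mathcal B(t)$ with $|x|>c|t|$ contribute $O(1)$. It also depends only on sites within $O(1)$ of $3x$ at time $t$, so
\[
\sum_{|x|,|x'|\le c|t|}\E\,\bigl|\Cov\bigl(J(x,t-1),J(x',t-1)\mid W\bigr)\bigr|=O(|t|).
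\]
The events $\mathcal E^0_k$ depend only on $W$. So the Cauchy--Schwarz inequality bounds the sum of the terms with $|x|\le c|t|$ by $O(\sqrt{|t|})$.
\end{proof}

Theorem \ref{thm:drude} follows from \eqref{eq:split} and Lemmas \ref{lem:walls} and \ref{lem:remainder}. \qed

\begin{thebibliography}{KSPIP22}

\bibitem[FG20]{FG} P.~A. Ferrari and D.~Gabrielli. BBS invariant measures with independent soliton components. \emph{Electron. J. Probab.} 25 (2020). arXiv:1812.02437.

\bibitem[FNRW21]{FNRW} P.~A. Ferrari, C.~Nguyen, L.~T. Rolla, and M.~Wang. Soliton decomposition of the box-ball system. \emph{Forum Math. Sigma} 9 (2021). arXiv:1806.02798.

\bibitem[GMVK24]{GMVK} S.~Gopalakrishnan, A.~Morningstar, R.~Vasseur, and V.~Khemani. Distinct universality classes of diffusive transport from full counting statistics. \emph{Phys. Rev. B} 109 (2024). arXiv:2203.09526.

\bibitem[IKFS26]{IKFS} T.~Ishiyama, T.~Kurose, K.~Fujimoto, and T.~Sasamoto. Exact anomalous current fluctuations in the strong-anisotropy limit of the XXZ chain. arXiv:2609.37512.

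\bibitem[KNTW17]{KNTW} S.~Kakei, J.~J.~C. Nimmo, S.~Tsujimoto, and R.~Willox. Linearization of the box-ball system: an elementary approach. arXiv:1709.10195.

\bibitem[KS07]{KS} A.~Kuniba and R.~Sakamoto. Combinatorial Bethe ansatz and generalized periodic box-ball system. arXiv:0708.3287.

\bibitem[KSPIP22]{KSPIP} \v Z.~Krajnik, J.~Schmidt, V.~Pasquier, E.~Ilievski, and T.~Prosen. Exact anomalous current fluctuations in a deterministic interacting model. \emph{Phys. Rev. Lett.} 128 (2022). arXiv:2201.05126.

\bibitem[KTT06]{KTT} A.~Kuniba, T.~Takagi, and A.~Takenouchi. Bethe ansatz and inverse scattering transform in a periodic box-ball system. \emph{Nuclear Phys. B} 747 (2006), 354--397.

\bibitem[Mae11]{Mae} K.~Maeda. A finite Toda representation of the box-ball system with box capacity. arXiv:1109.2266.

\bibitem[MIT06]{MIT} J.~Mada, M.~Idzumi, and T.~Tokihiro. On the initial value problem of a periodic box-ball system. \emph{J. Phys. A} 39 (2006). arXiv:nlin/0608037.

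\bibitem[MKP17]{MKP} M.~Medenjak, K.~Klobas, and T.~Prosen. Diffusion in deterministic interacting lattice systems. \emph{Phys. Rev. Lett.} 119 (2017), 110603.

\bibitem[OSS24]{OSS} S.~Olla, M.~Sasada, and H.~Suda. Scaling limits of solitons in the box-ball system. arXiv:2411.14818.

\bibitem[Pie25]{Pie} L.~Pierson. Orbit lengths for promotion on 2-row and near-hook tableaux. arXiv:2510.03671.

\bibitem[Sud23]{Sud} H.~Suda. Seat number configuration of the box-ball system, and its relation to the 10-elimination and invariant measures. arXiv:2312.15358.

\bibitem[SVG23]{SVG} H.~Singh, R.~Vasseur, and S.~Gopalakrishnan. Fredkin staircase: an integrable system with a finite-frequency Drude peak. \emph{Phys. Rev. Lett.} 130 (2023), 046001. arXiv:2205.08542.

\bibitem[TM97]{TM} D.~Takahashi and J.~Matsukidaira. Box and ball system with a carrier and ultradiscrete modified KdV equation. \emph{J. Phys. A} 30 (1997), L733--L739.

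\bibitem[TS90]{TS} D.~Takahashi and J.~Satsuma. A soliton cellular automaton. \emph{J. Phys. Soc. Japan} 59 (1990), 3514--3519.

\bibitem[YKBI26]{YKBI} T.~Yoshimura, \v Z.~Krajnik, A.~Bastianello, and E.~Ilievski. Anomalous hydrodynamic fluctuations in the quantum XXZ spin chain. arXiv:2602.24242.

\bibitem[YYT03]{YYT} D.~Yoshihara, F.~Yura, and T.~Tokihiro. Fundamental cycle of a periodic box-ball system. \emph{J. Phys. A} 36 (2003). arXiv:nlin/0208042.

\end{thebibliography}

\end{document}
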